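\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[plainpages=false]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\def\p{\partial}
\def\R{\mathbb{R}}
\def\D{\Delta}
\def\n{\nabla}
\def\cJ{\mathcal{J}}
\def\bD{\mathbb{D}}
\def\la{\langle}
\def\ra{\rangle}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Sharp long time existence for the harmonic heat flow]{Sharp long time existence for the harmonic heat flow of almost complex structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the harmonic heat flow of almost complex structures on a closed manifold of dimension $n\ge 4$ exists for all time and converges exponentially to a K\"ahler structure, provided the initial structure $J_0$ is uniformly tamed by an almost Hermitian structure $A$ and $\sup|\nabla A|^{n-2}E(J_0)$ is small. In particular this holds, whatever the energy, when $J_0$ has distance less than $\sqrt2$ from a K\"ahler structure in the operator norm. We show that the radius $\sqrt2$ and the exponent $n-2$ are optimal on every K\"ahler manifold, by constructing finite time singularities in every homotopy class on every almost Hermitian manifold. We also prove that small energy alone gives a global weak solution which soon becomes smooth and converges to a K\"ahler structure.
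\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a closed connected Riemannian manifold of even dimension $n\ge4$, and let $\cJ$ be the space of smooth almost complex structures compatible with $g$. A structure $J\in\cJ$ is K\"ahler if $\n J=0$. The energy
\[
E(J)=\int_M|\n J|^2\,dv,
\]
studied by C. Wood \cite{Wood}, measures the failure of this condition. He and Li \cite{HL} introduced its gradient flow, the \emph{harmonic heat flow}
\begin{equation}\label{flow}
\p_tJ=\D J-J\n_pJ\n_pJ,\qquad J(0)=J_0 .
\end{equation}
Their main theorem says that if $|\n J_0|\le K$ and $E(J_0)<\epsilon(K,g)$, then the solution is global and subconverges to a K\"ahler structure. For large $K$ their argument gives a threshold of order $K^{4-2n}$. They also showed that small energy forces a singularity in a homotopy class with no K\"ahler structure, and they found such a class on a flat four-torus.

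The flow belongs to the general theory of harmonic flows of $H$-structures of Loubeau and S\'a Earp \cite{LS}. In that setting Fadel, Loubeau, Moreno and S\'a Earp \cite[Theorems F, G, H]{FLMS} extended both results and obtained convergence without passing to a subsequence. They also proved convergence when $\sup|\n J_0|$ is small, and when $J_0$ is $C^2$ close to a K\"ahler structure. Fadel and Loubeau \cite{FL} have recently removed a structural assumption on the group $H$. For $\mathrm G_2$-structures, Dwivedi, Gianniotis and Karigiannis \cite{DGK} proved long time existence for small entropy. All these criteria ask that the first derivative of the initial structure be small in some norm.

In this paper we replace the bound on $\n J_0$ by a condition of order zero, and we find the optimal form of the hypotheses. Write $\|\cdot\|$ for the supremum over $M$ of the operator norm. For $A,J\in\cJ$ and $0<\delta\le1$, we say that $A$ \emph{$\delta$-tames} $J$ if the two-form $\omega_A=g(A\cdot,\cdot)$ satisfies
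\[
\omega_A(v,Jv)\ge\delta|v|^2\ \text{ for all }v\in TM,\qquad\text{equivalently}\qquad \|J-A\|^2\le2-2\delta .
\]
Thus $\omega_A$ tames $J$ in the usual sense exactly when $\|J-A\|<\sqrt2$. By exponential convergence we mean exponential convergence in every $C^k$ norm. Our first result is the following.

\begin{thm}\label{main1}
For every $\delta\in(0,1]$ there is $\epsilon=\epsilon(g,\delta)>0$ with the following property. Suppose that $J_0\in\cJ$ is $\delta$-tamed by some $A\in\cJ$ with $|\n A|\le K$, where $K\ge0$, and that
\[
K^{n-2}E(J_0)<\epsilon .
\]
Then the solution of \eqref{flow} exists for all time and converges exponentially to a K\"ahler structure. In particular, this is true for every $J_0\in\cJ$ with $\|J_0-I\|<\sqrt2$ for some K\"ahler structure $I\in\cJ$.
\end{thm}

The choice $A=J_0$, $\delta=1$ gives the theorem of He and Li with the threshold $\epsilon K^{2-n}$. The last assertion is the case $K=0$, in which the energy and the gradient of $J_0$ are arbitrary. Our second result shows that singularities appear as soon as the distance $\sqrt2$ is exceeded.

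\begin{thm}\label{main2}
Let $A\in\cJ$, $o\in M$ and $c>\sqrt2$ be arbitrary. There are $C,r_0>0$ such that for every $r\in(0,r_0]$ there is $J_r\in\cJ$, homotopic to $A$, with
\[
J_r=A\ \text{ outside }B_r(o),\qquad\|J_r-A\|\le c,\qquad|\n J_r|\le C/r,
\]
whose harmonic heat flow becomes singular at a time $T_r\in[C^{-1}r^2,Cr^2]$.
\end{thm}

So singularities occur for every metric and in every homotopy class. If $A$ is K\"ahler, then $E(J_r)\le Cr^{n-2}$. Hence, on every K\"ahler manifold, the best threshold $\epsilon(K,g)$ in the theorem of He and Li is comparable to $K^{2-n}$ as $K\to\infty$. Moreover the radius $\sqrt2$ in Theorem \ref{main1} cannot be increased, even for data of arbitrarily small energy. An example at the end of the paper shows that the inequality $\|J_0-I\|<\sqrt2$ has to be strict. We also find that a small $L^q$ norm of $\n J_0$ guarantees long time existence exactly for $q\ge n$ (Corollary \ref{Lq}).

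If the energy is small and nothing else is assumed, the conclusion still holds after the flow has passed through its singularities. By a global weak solution we mean a distributional solution of \eqref{flow} on $M\times[0,\infty)$ which is a compatible almost complex structure almost everywhere and satisfies $\p_tJ\in L^2$ and $E(J(t))\le E(J_0)$.

\begin{thm}\label{main3}
There are $\epsilon,C>0$, depending only on $(M,g)$, with the following property. Every compatible almost complex structure $J_0$ of class $W^{1,2}$ with $E_0=E(J_0)<\epsilon$ is the initial value of a global weak solution which is smooth for
\[
t>CE_0^{2/(n-2)},
\]
satisfies $|\n J|^2\le C(1+E_0t^{-n/2})$ there, and converges exponentially to a K\"ahler structure. If $J_0$ is smooth, this solution can be chosen to extend the maximal smooth solution.
\end{thm}

By Theorem \ref{main2}, the order $E_0^{2/(n-2)}$ of the waiting time is optimal as well. We do not claim that the weak solution is unique, and we do not determine how $\epsilon$ depends on $\delta$ in Theorem \ref{main1}.

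Several of our tools come from the harmonic map heat flow. The monotonicity formula and the $\epsilon$-regularity in Section 3 follow Struwe \cite{S}, Chen--Struwe \cite{CS} and Hamilton \cite{Ham}, and their use for small energy follows Chen--Ding \cite{CD}. Versions for \eqref{flow} are in \cite{HL,FLMS}. We include short proofs since we need a local linear estimate which also holds for a penalized equation. Theorem \ref{main3} then comes from the penalization method of \cite{Chen,CS}. The case $K=0$ of Theorem \ref{main1} is an analogue of Jost's theorem \cite{Jost} on the heat flow into a regular ball. For $n=4$ the taming condition describes an open hemisphere in each twistor sphere. In general it describes a ball for the operator norm; compare the convexity of such balls in unitary groups \cite{AL}.

The main new construction is the proof of Theorem \ref{main2}. There is no obstruction in the homotopy class, and for $c<2$ the set $\{\|J-A\|\le c\}$ is even contractible. We first use a higher homotopy group of $SO(n)/U(n/2)$ to produce a family of initial data in which some member must blow up. (Families are used for a similar purpose in mean curvature flow \cite{ChuSun}.) We then show that the flow carries suitable rapidly oscillating data at distance at most $c$ from $A$ arbitrarily close to this family. This is done in finitely many steps, in the spirit of convex integration, using a stability estimate of J\"ager--Kaul type \cite{JK}. For comparison, for rotationally symmetric maps from the ball $B^m$ to $S^m$, $3\le m\le6$, Du \cite{Du} obtains blow-up above a boundary angle which is strictly larger than $\pi/2$.

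\section{The flow of a tamed almost complex structure}

We regard $J\in\cJ$ as a skew endomorphism with $J^2=-1$. On tensors, $\la\cdot,\cdot\ra$ and $|\cdot|$ are the pointwise inner product and norm given by $g$. Constants $C$ depend only on $(M,g)$ unless we say otherwise. Set
\[
\Box=\p_t-\D,\qquad Q(J)=-\n_pJ\n_pJ,\qquad L(A)=\max_M\big(|\n A|^2+|\D A|\big).
\]
Then $Q=Q(J)$ is symmetric and nonnegative, it commutes with $J$, and $\tr Q=|\n J|^2$. Equation \eqref{flow} reads $\Box J=JQ$. For an invertible skew endomorphism $u$ we put $\Pi(u)=u(-u^2)^{-1/2}$. This is a smooth fiberwise retraction onto the compatible complex structures.

By \cite[Section 2]{HL}, each $J_0\in\cJ$ gives a unique maximal smooth solution $J(t)\in\cJ$, which can be continued as long as $|\n J|$ is bounded. Its energy is nonincreasing. We also use two standard facts about parabolic systems. First, the solution depends continuously on $J_0$. Second, for $\rho\le1$, interior estimates in the metric $\rho^{-2}g$ give
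\begin{equation}\label{shi}
|\n J|\le\rho^{-1}\text{ on }M\times[t-\rho^2,t]\quad\Longrightarrow\quad|\n^kJ(t)|\le C_k\rho^{-k}.
\end{equation}

\subsection{Maximum principle and gradient estimate}

\begin{lem}\label{mp}
Let $J(t)$ solve \eqref{flow}, let $A\in\cJ$ and $L=L(A)$, and put
\[
\mu(t)=\min_{|v|=1}\la Av,J(t)v\ra=1-\tfrac12\|J(t)-A\|^2 .
\]
If $\mu(0)>0$, then $\mu(t)\ge\sqrt{\mu(0)^2-2Lt}$ as long as $2Lt<\mu(0)^2$.
\end{lem}

\begin{proof}
The endomorphism $U=-AJ$ is orthogonal, $\la Uv,v\ra=\la Av,Jv\ra$, and
\begin{equation}\label{U}
\Box U=UQ+2\n_pA\n_pJ+(\D A)J .
\end{equation}
Extend $g$ to a Hermitian metric on $TM\otimes\mathbb C$. Then $\mu$ is the minimum of $\operatorname{Re}\la Uv,v\ra$ over complex unit vectors. Fix a time at which the Lipschitz function $\mu$ is positive and differentiable. Since $U$ is normal, the minimum is attained at some point $x$ by an eigenvector $v$ of $U$, say $Uv=\zeta v$ with $\operatorname{Re}\zeta=\mu$. As $U^{*}v=\bar\zeta v$, we have
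\[
\operatorname{Re}\la UQv,v\ra=\mu\la Qv,v\ra=\mu b^2,\qquad b^2=\sum_p|(\n_pJ)v|^2 .
\]
Extend $v$ by parallel transport along the geodesics from $x$, so that $\n v=0$ and $\D v=0$ at $x$. The function $\operatorname{Re}\la Uv,v\ra-\mu$ is nonnegative near $(x,t)$ and vanishes at $(x,t)$. Therefore
\[
\mu'\ge\operatorname{Re}\la(\Box U)v,v\ra\ge\mu b^2-2|\n A|b-|\D A|\ge-\frac{|\n A|^2}{\mu}-|\D A|\ge-\frac L\mu .
\]
So $(\mu^2)'\ge-2L$ almost everywhere while $\mu>0$, and the lemma follows.
\end{proof}

If $A$ is parallel and $\delta$-tames $J$, the trace of \eqref{U} gives
\begin{equation}\label{convex}
\Box\la A,J\ra=\tr(UQ)\ge\delta|\n J|^2 .
\end{equation}

\begin{prop}\label{life}
Suppose that $A\in\cJ$ $\delta$-tames $J_0$, and let $L=L(A)$. Then the solution exists for $0\le t\le\delta^2/(4L)$, and for all $t\ge0$ if $L=0$. On this interval
\[
|\n^kJ|\le C(g,\delta,k)\min\{t,1\}^{-k/2},\qquad k\ge1 .
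\]
\end{prop}

\begin{proof}
By Lemma \ref{mp}, $A$ $\frac\delta2$-tames $J(t)$ on this interval as long as the solution exists. In view of \eqref{shi} and translation in time, it suffices to prove the following claim. If a solution on $[0,T]$ is $\frac\delta2$-tamed by $A$, where $T\le1$ and $TL(A)\le1$, then $t|\n J|^2\le C(g,\delta)$.

Suppose not. Then there are such data $J_i,A_i,T_i$ for which $\Lambda_i=\max t|\n J_i|^2\to\infty$. Let the maximum be attained at $(x_i,t_i)$, and put $\rho_i^2=t_i/\Lambda_i$. Then $\rho_i\to0$, $\rho_i^2|\n A_i|^2\le1/\Lambda_i$, and $|\n J_i|^2\le2\rho_i^{-2}$ for $t_i/2\le t\le t_i$. Rescale parabolically by $\rho_i^{-1}$ about $(x_i,t_i)$. By \eqref{shi}, a subsequence converges smoothly to a solution $J$ on $\R^n\times(-\infty,0]$ with bounded derivatives and $|\n J|(0,0)=1$. It is $\frac\delta2$-tamed by a constant $A$.

Let $G$ be the Euclidean backward heat kernel with pole $(0,1)$. By \eqref{convex} and $|\la A,J\ra|\le n$,
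\[
\frac\delta2\int_{-\infty}^0\int_{\R^n}|\n J|^2G\,dx\,dt\le2n .
\]
On the other hand, $J$ is a harmonic map heat flow into $O(n)/U(n/2)$. By Struwe's monotonicity formula \cite{S}, the function $(1-t)\int|\n J|^2G\,dx$ is nonincreasing. It is positive at $t=0$, so the double integral diverges. This is a contradiction.
\end{proof}

\subsection{Convergence to a K\"ahler structure}

\begin{lem}\label{near}
Given $K,\eta>0$, there is $\epsilon_1=\epsilon_1(g,K,\eta)>0$ such that for every $J\in\cJ$ with $|\n J|\le K$ and $E(J)\le\epsilon_1$ there is a K\"ahler structure $I$ with
\[
\|J-I\|\le\eta,\qquad\int_M|J-I|^2\le CE(J).
\]
\end{lem}

\begin{proof}
Let $\bar J$ be the $L^2$ projection of $J$ onto the space of parallel skew endomorphisms. This space is the kernel of $\D$, which has discrete spectrum, so $\int|J-\bar J|^2\le CE(J)$. The function $|J-\bar J|$ is $K$-Lipschitz, hence it is uniformly small if $\epsilon_1$ is small. Then $I=\Pi(\bar J)$ is defined and parallel, and $|J-I|=|\Pi(J)-\Pi(\bar J)|\le C|J-\bar J|$.
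\end{proof}

\begin{prop}\label{conv}
If $\|J_0-I\|<\sqrt2$ for a K\"ahler structure $I$, then the solution exists for all time and converges exponentially to a K\"ahler structure.
\end{prop}

\begin{proof}
Let $I$ $\delta$-tame $J_0$. By Lemma \ref{mp} and Proposition \ref{life}, the solution is global, it remains $\delta$-tamed by $I$, and all its derivatives are bounded for $t\ge1$. Write $E(t)=E(J(t))$. By \eqref{convex},
\begin{equation}\label{L2}
\frac d{dt}\int_M|J-I|^2\le-2\delta E(t).
\end{equation}
Since $E$ is nonincreasing, $E(t)\to0$. For each large $t$, Lemma \ref{near} with $\eta=1$ gives a K\"ahler structure $I_t$ which $\frac12$-tames $J(t)$ and satisfies $\int|J(t)-I_t|^2\le CE(t)$. Apply \eqref{L2} to $I_t$ from time $t$ on. We obtain
\[
\int_t^\infty E(s)\,ds\le CE(t),\qquad\sup_{s\ge t}\int_M|J(s)-J(t)|^2\le CE(t).
\]
By the first inequality $\int_t^\infty E$ decays exponentially, and so does $E(t+1)\le\int_t^\infty E$. By the second, $J(t)$ converges exponentially in $L^2$. Interpolation gives exponential convergence in each $C^k$, and the limit has zero energy.
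\end{proof}

\subsection{A stability estimate}
The next estimate, in the manner of J\"ager--Kaul \cite{JK}, involves no bound on the gradients of the two structures which are compared.

\begin{lem}\label{stab}
There are $\eta_0\in(0,\frac14]$ and $C$, depending only on $n$, with the following property. Let $J(t)$ solve \eqref{flow}, let $V(t)\in\cJ$ be a smooth family, and put $R=\Box V-VQ(V)$. Suppose that $|J-A|\le\eta_0$ and $|V-A|\le\eta_0$ for some $A\in\cJ$. Then there is a smooth function $w$ such that
\[
|J-V|^2\le w\le C|J-V|^2,\qquad\Box w\le CL(A)\,w+C|R|\sqrt w .
\]
\end{lem}

\begin{proof}
All constants here depend only on $n$. Put $D=J-V$, $q=|\n J|^2+|\n V|^2$ and $L=L(A)$. Since $|JQ(J)-VQ(V)|\le C(q|D|+\sqrt q\,|\n D|)$, we have
\[
\Box|D|^2\le-|\n D|^2+C_1q|D|^2+2|D||R| .
\]
Using $|Q(V)|\le|\n V|^2$ and $\eta_0\le\frac14$, we also have
\begin{align*}
\Box|V-A|^2&=-2|\n V-\n A|^2+2\la V-A,VQ(V)+R+\D A\ra\\
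&\le-\tfrac12|\n V|^2+2L+|R| ,
\end{align*}
and the same holds for $J$ without the term $|R|$. Let $\Lambda=2C_1+2$ and $\varphi=\Lambda(|J-A|^2+|V-A|^2)$. Then $|\n\varphi|^2\le C\Lambda^2\eta_0^2(q+L)$, and we fix $\eta_0$ so small that $3|\n\varphi|^2\le q+L$. For $w=e^\varphi|D|^2$ we compute
\begin{align*}
e^{-\varphi}\Box w&=\Box|D|^2+|D|^2(\Box\varphi-|\n\varphi|^2)-2\la\n\varphi,\n|D|^2\ra\\
&\le|D|^2\Big(C_1q-\frac\Lambda2q+\Lambda(4L+|R|)+3|\n\varphi|^2\Big)+2|D||R|\\
&\le CL|D|^2+C|D||R| .\qedhere
\end{align*}
\end{proof}

\section{Small energy and the formation of singularities}

We prove the three theorems in this section. We begin with a local estimate for the energy density. We then construct singular families of initial data and move them into the ball $\|J-A\|\le c$.

\subsection{Monotonicity and $\epsilon$-regularity}\label{sub31}
Along with \eqref{flow} we consider, for skew endomorphisms $u$ and $\beta>0$, the penalized equation
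\begin{equation}\label{GL}
\Box u=\beta(u+u^3)=-\beta\,W'(u),\qquad W(u)=\tfrac14|1+u^2|^2 .
\end{equation}
Since $\Box|u|^2\le2\beta|u|^2(1-|u|^2/n)$, smooth initial data with $|u|^2\le n$ give a global smooth solution with $|u|^2\le n$. In this subsection $u$ is either such a solution or a smooth solution of \eqref{flow}, in which case $W(u)=0$. No constant depends on $\beta$. Put
\[
e=\tfrac12|\n u|^2+\beta W(u),\qquad\mathcal E=\int_Me(\cdot,0).
\]
For both equations we have
\begin{gather}
\p_te=\n_i\la\n_iu,\p_tu\ra-|\p_tu|^2,\label{id1}\\
\n_i\big(\la\n_iu,\n_ju\ra-eg_{ij}\big)=\la\p_tu,\n_ju\ra+\la\n_iu,[\n_i,\n_j]u\ra,\label{id2}\\
\Box e\le C(1+e)^2 .\label{boch}
\end{gather}
The identities are direct computations; for \eqref{flow} one uses that $JQ$ is orthogonal to $\p_tJ$ and $\n_jJ$, which anticommute with $J$. The last term in \eqref{id2} is bounded by $C|\n u|$. For \eqref{flow}, the inequality \eqref{boch} is in \cite[Section 2.2]{HL}. For \eqref{GL}, we use $W''(u)(v,v)\ge-|1+u^2||v|^2$ to get
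\[
\Box e\le-\beta^2|u(1+u^2)|^2+2\beta|1+u^2||\n u|^2+C(1+e).
\]
Where $|1+u^2|\le\frac12$ we have $|u(1+u^2)|^2\ge\frac12|1+u^2|^2$, so the first two terms add up to at most $2|\n u|^4$. Elsewhere $\beta|1+u^2|\le8e$. This proves \eqref{boch}.

For $y\in M$, truncate $d(y,\cdot)^2$ smoothly, at a fixed level inside the injectivity radius. This gives a smooth function $\psi$ on $M$ with
\[
c_0d(y,\cdot)^2\le\psi\le d(y,\cdot)^2,\qquad|\n^2\psi-2g|\le C\psi,\qquad\big||\n\psi|^2-4\psi\big|\le C\psi^2,
\]
where $c_0>0$ and $C$ do not depend on $y$. For $0\le t<t_0\le2$ put
\[
\tau=t_0-t,\qquad G=\tau^{-n/2}\exp(-\psi/4\tau),\qquad Z(t)=\tau\int_MeG .
\]

\begin{lem}\label{mono}
We have $Z(t)\le C\big(Z(0)+(1+\mathcal E)t\big)$.
\end{lem}

\begin{proof}
Integrate \eqref{id1} against $G$ and \eqref{id2} against $\n_jG$. Combining the results gives
\begin{align*}
\frac d{dt}\int eG\le{}&\int e\,(\p_t+\D)G-\int\big|\p_tu+\n_i\log G\,\n_iu\big|^2G\\
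&-\int\n_i\n_j\log G\,\la\n_iu,\n_ju\ra G+C\int|\n G||\n u| .
\end{align*}
Let $z=\psi/\tau$. The properties of $\psi$ give $\int zG\le C$ and
\begin{gather*}
|(\p_t+\D)G|\le C(z+z^2)G,\qquad-\n^2\log G\le\Big(\frac1{2\tau}+Cz\Big)g,\\
\tau|\n G||\n u|\le C(z+\tau e)G .
\end{gather*}
Hence $Z'\le C\tau\int(1+z^2)eG+C$. Where $z\le\tau^{-1/4}$ we have $1+z^2\le C\tau^{-1/2}$, and elsewhere $\tau(1+z^2)G\le C$. Since $\int e\le\mathcal E$ by \eqref{id1}, we obtain
\[
Z'\le C\tau^{-1/2}Z+C(1+\mathcal E).
\]
As $\tau^{-1/2}$ is integrable, the lemma follows from Gronwall's inequality.
\end{proof}

\begin{prop}\label{eps}
There are $\epsilon_0\in(0,1)$ and $C$ with the following property. For $x\in M$ and $t>0$ in the interval of existence, put
\[
\Theta(x,t)=t^{1-n/2}\int_Me(\cdot,0)\exp\Big(-\frac{c_0d(x,\cdot)^2}{10t}\Big)+(1+\mathcal E)t .
\]
If $\Theta(x,t)\le\epsilon_0$, then $t\,e(x,t)\le C\Theta(x,t)$.
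\end{prop}

\begin{proof}
Note that $t\le\epsilon_0$. Write $\Theta=\Theta(x,t)$, $\rho=\sqrt t/2$, $f=1+e$ and $P_s(y,t')=\bar B_s(y)\times[t'-s^2,t']$. Let $(y,t')\in P_\rho(x,t)$ and $0<s\le\rho$. Apply Lemma \ref{mono} with center $y$ and $t_0=t'+s^2\in[\frac34t,\frac54t]$. Since $d(y,\cdot)^2\ge\frac12d(x,\cdot)^2-\rho^2$, we have $Z(0)\le C\Theta$. Also $\tau G\ge C^{-1}s^{2-n}$ on $P_s(y,t')$, and $s^2\le\Theta$. Thus
\begin{equation}\label{morrey}
s^{-n}\iint_{P_s(y,t')}f\le C\Theta .
\end{equation}

Choose $\sigma\in[0,\rho)$ which maximizes $(\rho-\sigma)^2\max_{P_\sigma(x,t)}f$, and let $f_*=f(y,t')$ be the maximum of $f$ on $P_\sigma(x,t)$. Put $s_*=(\rho-\sigma)/2$ and $s=\min\{s_*,f_*^{-1/2}\}$. On $P_s(y,t')$ we have $f\le4f_*$, so that $\Box f\le Cs^{-2}f$ by \eqref{boch}. The parabolic mean value inequality \cite{Moser} and \eqref{morrey} give $s^2f_*\le C\Theta$. If $C\epsilon_0<1$ this forces $s=s_*$, and then $\rho^2f(x,t)\le4s_*^2f_*\le C\Theta$.
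\end{proof}

\begin{cor}\label{small}
There is $\epsilon_2=\epsilon_2(g)\in(0,1]$ such that, if $\mathcal E\le E_0\le\epsilon_2$, then
\begin{equation}\label{decay}
e\le C(1+E_0t^{-n/2})\qquad\text{for }t>t_*:=(2E_0/\epsilon_0)^{2/(n-2)}
\end{equation}
as long as the solution exists. If in addition $u$ solves \eqref{flow} and exists beyond $t_*$, then it is global and converges exponentially to a K\"ahler structure.
\end{cor}

\begin{proof}
Take $\epsilon_2$ so small that $t_*<\epsilon_0/4$. For $t_*<t\le\epsilon_0/4$ we have $\Theta\le t^{1-n/2}E_0+2t\le\epsilon_0$, and \eqref{decay} follows from Proposition \ref{eps}. For larger $t$ we start the solution at time $t-\epsilon_0/4$ and get $e\le C$. So a solution of \eqref{flow} which exists beyond $t_*$ is global, and $|\n J(1)|\le C$. If $\epsilon_2$ is small, Lemma \ref{near} gives a K\"ahler structure $I$ with $\|J(1)-I\|\le1$, and Proposition \ref{conv} applies.
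\end{proof}

\subsection{Singular families}\label{sub32}
Fix $A\in\cJ$ and $o\in M$. Near $o$ choose an orthonormal frame in which $A$ is a constant matrix $A_0$. Let $N\cong SO(n)/U(n/2)$ be the component of $A_0$ in the space of orthogonal complex structures on $\R^n$.

In this subsection and the next we work in the metrics $g_r=r^{-2}g$, where $0<r\le r_0$ and $r_0$ is small. Norms of derivatives, integrals, $L(\cdot)$ and the flow refer to $g_r$, and $x$ denotes $g_r$-normal coordinates at $o$. Time $t$ for $g_r$ corresponds to time $r^2t$ for $g$. By scaling, Lemmas \ref{mp} and \ref{stab} and Propositions \ref{life} and \ref{eps} hold for $g_r$ and $t\le1$ with constants independent of $r$. The only change is that the last term of $\Theta$ becomes $(1+\mathcal E_g)r^2t$, where $\mathcal E_g$ is computed with $g$.

A simply connected finite complex with nonzero reduced mod $2$ homology has infinitely many nonzero homotopy groups, by a theorem of Serre \cite{Serre}. This applies to $N$ because $n\ge4$. Fix $\ell\ge1$ with $\pi_{n+\ell}(N)\ne0$, and let $\bD$ be the closed $\ell$-dimensional disc.

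By a \emph{family} we mean a collection $F=\{F_{r,a}\}\subset\cJ$, indexed by $0<r\le r_0$ and $a\in\bD$, such that
\begin{itemize}
\item $a\mapsto F_{r,a}$ is continuous in the $C^\infty$ topology,
\item $F_{r,a}=A$ outside $\{|x|<2\}$,
\item for each $k$, $|\n^kF_{r,a}|$ is bounded independently of $r$ and $a$.
\end{itemize}
Inequalities between families are meant for all $r$ and $a$. We call a family \emph{singular} if there are $\eta,T>0$ with the following property: for every $r\le r_0$ and every continuous map $a\mapsto u_a\in\cJ$ with $|u_a-F_{r,a}|\le\eta$, the solution starting at some $u_a$ fails to exist on $[0,T]$.

Represent a nonzero element of $\pi_{n+\ell}(N)$ by a smooth map $f:\bD\times\R^n\to N$ which equals $A_0$ when $a\in\p\bD$ or $|x|\ge1$. Write $x=(x_1,x')$. For $0<\sigma\le\frac1{10}$ and $-\sigma\le\lambda\le1$, define in our frame
\begin{equation}\label{fold}
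F^\lambda_{r,a}(x)=f\Big(a,\frac{x_1^2-\lambda}\sigma,\frac{x'}\sigma\Big),\qquad|x|<2,
\end{equation}
and extend it by $A$. Each $F^\lambda$ is a family, and $F^{-\sigma}=A$. The family $F^1$ differs from $A$ only in the union $\Omega_0$ of the two balls $|x\mp e_1|\le\sigma$, where $e_1=(1,0,\dots,0)$. Let $\mathbb B=\{|x-e_1|\le\frac12\}$. The map $x\mapsto(x_1^2-1,x')/\sigma$ embeds $\mathbb B$ onto a neighborhood of the closed unit ball. Hence the restriction of $F^1$ to $\bD\times\mathbb B$ represents a nonzero element of $\pi_{n+\ell}(N)$.

\begin{lem}\label{seed}
If $\sigma$ and $r_0$ are small enough, then $F^1$ is singular.
\end{lem}

\begin{proof}
Let $\kappa\in(0,1)$ be a small number to be fixed below. Since $|\n F^1|\le C/\sigma$ and $n>2$, we can choose $\sigma$ and $r_0\le\kappa$ so that
\[
\int_{\Omega_0}|\n F^1|^2\le\kappa^2,\qquad|\n A|\le\kappa .
\]
Let $a\mapsto u_a$ be continuous with $|u_a-F^1_{r,a}|\le\eta$, and suppose that all the solutions $u_a(t)$ exist on $[0,2]$.

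We first improve the closeness to $C^1$. In this paragraph the constants may depend on $F^1$, but not on $r$, $a$ or $\eta$. If $\eta$ is small, Lemma \ref{mp} gives $|u_a(t)-F^1|\le\eta_0$ for $t\le\eta$. Apply Lemma \ref{stab} with $V=F^1$ and with $F^1$ as the reference structure. It gives $\Box w\le C\sqrt w$, so $D=u_a(\eta)-F^1$ satisfies $|D|\le C\eta$. By Proposition \ref{life}, $|\n^3D|\le C\eta^{-3/2}$. The inequality
\[
|\n D|\le C\big(h^{-1}\sup|D|+h^2\sup|\n^3D|\big)
\]
with $h=\eta^{5/6}$ yields $|\n D|\le C\eta^{1/6}$. We fix $\eta<1$ so that $|D|+|\n D|\le\kappa$.

From now on the constants do not depend on $\kappa$ or $\sigma$. Let $J(t)=u_a(\eta+t)$ for $0\le t\le1$. Then $|\n J(0)|\le2\kappa$ outside $\Omega_0$, and everywhere if $a\in\p\bD$. Also $\int_{\Omega_0}|\n J(0)|^2\le C\kappa^2$. In particular $(1+\mathcal E_g)r^2\le C\kappa^2$, and
\[
\Theta(x,t)\le C\kappa^2t+C\kappa^2t^{1-n/2}\exp\Big(-\frac{c_0d(x,\Omega_0)^2}{10t}\Big),
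\]
where the second term is absent if $a\in\p\bD$. The annulus $\Omega=\{\frac14\le|x-e_1|\le\frac34\}$ has distance at least $\frac1{10}$ from $\Omega_0$. So for small $\kappa$ Proposition \ref{eps} gives
\begin{equation}\label{faces}
|\n J|\le C\kappa\qquad\text{if }x\in\Omega,\ \text{ or }a\in\p\bD,\ \text{ or }t=1 .
\end{equation}
Let $\chi\ge0$ be a fixed nonzero cutoff function supported in $\Omega$. Then
\[
\frac d{dt}\int\chi|J-A|^2=2\int\la\n(\chi A),\n J\ra-2\int\chi\la A,JQ\ra\le C\kappa ,
\]
and $|J(0)-A|\le\kappa$ on $\Omega$. Hence for every $a$ and $t$ there is a point of $\Omega$ at which $|J-A|\le C\sqrt\kappa$. By \eqref{faces} and $|\n A|\le\kappa$, it follows that $|J-A_0|\le C\sqrt\kappa$ at all $(a,x,t)\in\bD\times\mathbb B\times[0,1]$ such that $(a,x)\in\p(\bD\times\mathbb B)$ or $t=1$.

Fix $\kappa$ so small that these values lie well inside a small convex geodesic ball $O\subset N$ about $A_0$. We now consider maps of pairs $(\bD\times\mathbb B,\p(\bD\times\mathbb B))\to(N,O)$. The map $F^1$ is homotopic to $J(0)$ along short geodesics. The flow is a homotopy from $J(0)$ to $J(1)$, and $J(1)$ takes values in $O$. So $F^1$ is zero in $\pi_{n+\ell}(N,O)\cong\pi_{n+\ell}(N)$, a contradiction.
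\end{proof}

\subsection{Oscillating initial data}\label{sub33}
We keep $\sigma$ and $r_0$ as in Lemma \ref{seed}. The idea of the next lemma is visible on $S^2$. Take two nearby points on a circle of latitude in the southern hemisphere. Their geodesic midpoint lies farther from the north pole than the circle. A map which oscillates rapidly between the two points along the circle is quickly averaged by the flow to this midpoint.

\begin{lem}\label{step}
For every $c\in(\sqrt2,2)$ there is $\gamma=\gamma(c,n)>0$ with the following property. If $F$ is a family and $J$ is a singular family with $\|J-F\|\le c+\gamma$, then there is a singular family $\tilde J$ with $\|\tilde J-F\|\le c$.
\end{lem}

\begin{proof}
We omit the indices $r$ and $a$.

\emph{Step 1: two paths with the same endpoints.} Put
\[
S=-\tfrac12(FJ+JF),\qquad X=\tfrac12(FJ-JF).
\]
Then $S$ is symmetric and commutes with $F$ and $J$, while $X$ is skew and anticommutes with $F$ and $J$. Moreover
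\[
X^2=S^2-1,\qquad J=FS-FX,\qquad(J-F)^*(J-F)=2-2S .
\]
For a small $\theta\in(0,1)$ define
\[
H=(1-\theta^2X^2)^{-1/2},\qquad J_\pm=(J\pm\theta X)H .
\]
Since $H$ commutes with $F$ and $J$, and $(J\pm\theta X)^2=-H^{-2}$, we have $J_\pm\in\cJ$. Let $\alpha=\arctan\theta$, and let $Y=\operatorname{artanh}(-\theta JX)$ be defined by the power series. For $-1\le s\le1$ set
\[
\Gamma(s)=e^{(s-1)\alpha F/2}J_+e^{-(s-1)\alpha F/2},\qquad\Sigma(s)=Je^{sY}.
\]
Clearly $\Gamma(s)\in\cJ$. Since $JX$ is skew and anticommutes with $J$, so does $Y$, and thus $\Sigma(s)\in\cJ$. We claim that
\begin{equation}\label{ends}
\Gamma(\pm1)=\Sigma(\pm1)=J_\pm .
\end{equation}
Indeed $J_\pm=(FS-\sqrt{1+\theta^2}\,e^{\pm\alpha F}FX)H$. Conjugation by $e^{-\alpha F}$ fixes $F$, $S$ and $H$, and takes $X$ to $e^{-2\alpha F}X$. This gives $\Gamma(-1)=J_-$. Next, $(JX)^2=X^2$ gives $e^{\pm Y}=(1\mp\theta JX)H$, and so $\Sigma(\pm1)=J_\pm$.

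As $\|X\|\le1$, we can fix $\theta=\theta(n)$ so that
\begin{equation}\label{short}
|\Gamma(s)-J|,\ |\Sigma(s)-J|\le\eta_0/(4\sqrt n)\qquad\text{for }|s|\le1 .
\end{equation}
For every $s$ we have
\[
-\tfrac12\big(F\Gamma(s)+\Gamma(s)F\big)=SH=h(S),\qquad h(\xi)=\frac{\xi}{\sqrt{1+\theta^2(1-\xi^2)}} .
\]
The function $h$ is increasing on $[-1,1]$, and $h(\xi)>\xi$ for $-1<\xi<0$. Since $\sqrt2<c<2$, the number $1-c^2/2$ lies in $(-1,0)$. So there is $\gamma=\gamma(c,n)\in(0,2-c)$ with $h(1-(c+\gamma)^2/2)\ge1-c^2/2$. The hypothesis says that $S\ge1-(c+\gamma)^2/2$. Therefore
\begin{equation}\label{inside}
\|\Gamma(s)-F\|\le c\qquad\text{for }|s|\le1 .
\end{equation}

\emph{Step 2: the new family.} Let $0\le\chi\le1$ be a cutoff function which equals $1$ on $\{|x|\le2\}$ and is supported in $\{|x|<3\}$. For a large integer $k$, independent of $r$ and $a$, put
\[
s_k=\chi(x)\tanh(k\sin kx_1),\qquad\tilde J=\Gamma(s_k).
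\]
Outside $\{|x|<2\}$ we have $X=0$ and $\Gamma(s)=\Sigma(s)=A$. So $\tilde J$ is a family, and $\|\tilde J-F\|\le c$ by \eqref{inside}. It remains to show that $\tilde J$ is singular if $k$ is large. The constants below may depend on the families $J$ and $F$, but not on $r$, $a$ or $k$.

Let $u(t)$ solve \eqref{flow} with $|u(0)-\tilde J|\le\tilde\eta$, where $\tilde\eta\le\eta_0/(4\sqrt n)$. By \eqref{short}, Lemma \ref{mp} and Proposition \ref{life}, with $J$ as the reference structure, $u$ exists and satisfies $|u-J|\le\eta_0$ on an interval $[0,t_1]$. Here $t_1\in(0,1]$ depends only on $n$ and on the bound for $L(J)$.

We compare $u$ with
\[
V=\Sigma(s),\qquad s(\cdot,t)=e^{t\D}s_k .
\]
We have $|s|\le1$, and $|\n s|\le Ct^{-1/2}$ for $t\le1$. The chain rule and $\Box s=0$ give
\[
\n_pV=(\n_ps)VY+O(1),\qquad\Box V=-|\n s|^2VY^2+O(1+|\n s|).
\]
Since $Y$ anticommutes with $V$, we have $(VY)^2=Y^2$, and so
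\[
VQ(V)=-|\n s|^2VY^2+O(1+|\n s|).
\]
The quadratic terms cancel, and $|\Box V-VQ(V)|\le Ct^{-1/2}$. Now apply Lemma \ref{stab} to $u$ and $V$, with $J$ as the reference structure. It gives $\Box w\le Ct^{-1/2}$, whence $w(t)\le e^{t\D}w(0)+C\sqrt t$. By \eqref{ends},
\[
w(0)\le C(\tilde\eta^2+m_k),\qquad m_k=(1-s_k^2)\mathbf 1_{\{|x|<2\}} .
\]
Since $|V-J|\le C|s|$, we conclude that for $0<t\le t_1$
\begin{equation}\label{relax}
|u(t)-J|^2\le C\big(\sqrt t+\tilde\eta^2+e^{t\D}m_k+|e^{t\D}s_k|^2\big).
\end{equation}

As $k\to\infty$, both $s_k$ and $m_k$ tend to zero weakly-$*$ in $L^\infty(\{|x|\le3\})$. For fixed $t$, consider the heat kernel of $g_r$ times the volume density, as a function on $\{|x|\le3\}$. It is bounded in $C^1$, uniformly in $r$ and in the other variable. So these functions form a precompact set in $C^0$. It follows that $e^{t\D}s_k$ and $e^{t\D}m_k$ tend to zero uniformly on $M$, and uniformly in $r$.

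Let $\eta$ and $T$ be the constants of the singular family $J$. Choose first $t$ and $\tilde\eta$ small, and then $k$ large, so that the right side of \eqref{relax} is at most $\eta^2$. Then the flow takes any continuous collection $u_a(0)$ within $\tilde\eta$ of $\tilde J$ to a continuous collection $u_a(t)$ within $\eta$ of $J$. Thus $\tilde J$ is singular, with constants $\tilde\eta$ and $T+t$.
\end{proof}

\subsection{Proofs of the theorems}\label{sub34}
We return to the metric $g$.

\begin{proof}[Proof of Theorem \ref{main1}]
Since $E(A)\le K^2\operatorname{Vol}(M)$, Lemma \ref{near} gives $K_0=K_0(g,\delta)\in(0,1]$ such that, if $K\le K_0$, then $\|A-I\|\le\delta/2$ for a K\"ahler structure $I$. In this case $I$ $\frac\delta2$-tames $J_0$, and Proposition \ref{conv} applies.

Suppose that $K>K_0$. Mollify $A$ in a fixed finite set of orthonormal trivializations, at a scale which is a small multiple of $1/K$. Patch the results by a partition of unity and apply $\Pi$. This gives $A'\in\cJ$ with
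\[
\|A'-A\|\le\delta/2,\qquad L(A')\le C(g,\delta)K^2 .
\]
Then $A'$ $\frac\delta2$-tames $J_0$. By Proposition \ref{life} the solution exists on $[0,c_1K^{-2}]$, where $c_1=c_1(g,\delta)>0$. On the other hand, with $E_0=E(J_0)$ the hypothesis gives
\[
E_0<\epsilon K_0^{2-n},\qquad t_*<(2\epsilon/\epsilon_0)^{2/(n-2)}K^{-2}.
\]
If $\epsilon=\epsilon(g,\delta)$ is small, then $E_0\le\epsilon_2$ and $t_*<c_1K^{-2}$. Corollary \ref{small} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
We may assume that $c<2$. Let $\gamma$ be as in Lemma \ref{step}. Choose $1=\lambda_0>\dots>\lambda_m=-\sigma$ so that the families \eqref{fold} satisfy $\|F^{\lambda_{i+1}}-F^{\lambda_i}\|\le\gamma$.

We claim that for each $i$ there is a singular family within distance $c$ of $F^{\lambda_i}$. For $i=0$ we take $F^1$ itself, by Lemma \ref{seed}. A singular family within $c$ of $F^{\lambda_i}$ is within $c+\gamma$ of $F^{\lambda_{i+1}}$, so Lemma \ref{step} gives the inductive step.

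For $i=m$ we obtain a singular family $J$ with $\|J-A\|\le c$. For each $r$ there is then a parameter $a$ such that the $g$-flow of $J_{r,a}$ is singular by time $Tr^2$. This structure equals $A$ outside $B_{2r}(o)$. In the metric $g$ it satisfies $|\n J_{r,a}|\le C/r$ and $L(J_{r,a})\le C/r^2$, with $C$ independent of $r$. By Proposition \ref{life}, the singular time is at least $r^2/(4C)$.

Finally, for $0\le s\le1$ the endomorphism $(1-s)A+sJ_{r,a}$ is within $c/2<1$ of $A$ or of $J_{r,a}$, so it is invertible. Applying $\Pi$ gives a homotopy from $A$ to $J_{r,a}$ in $\cJ$. Replacing $r$ by $r/2$, we obtain the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
We may assume that $0<E_0<\epsilon_2$. Let $u_\beta$ solve \eqref{GL} with $u_\beta(0)=e^{s\D}J_0$, where $s=s(\beta)\to0$ is so small that $\beta\int W(u_\beta(0))\le E_0/2$. Then $|u_\beta|^2\le n$ and $\mathcal E\le E_0$. By \eqref{id1},
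\[
\int_Me(\cdot,t)+\int_0^t\!\int_M|\p_tu_\beta|^2=\mathcal E .
\]
Taking $s(\beta)$ smaller, we can also arrange that $\mathcal E\to E_0/2$. Along a sequence $\beta\to\infty$, the $u_\beta$ converge in $C([0,T];L^2)$ for every $T$ to a limit $J$, and their first derivatives converge weakly in $L^2$. The limit satisfies $J(0)=J_0$, $J^2=-1$, $\p_tJ\in L^2$ and $E(J(t))\le E_0$.

As in the case of maps into spheres \cite{Chen}, the penalty can be eliminated from the equation. Since $u$ commutes with $u+u^3$, we have
\[
[u_\beta,\p_tu_\beta]=\n_p[u_\beta,\n_pu_\beta].
\]
This identity passes to the limit. The derivatives of $J$ anticommute with $J$, so we get $J\p_tJ=\n_p(J\n_pJ)$ weakly. Testing with $J\xi$, for a smooth endomorphism $\xi$ of compact support, gives
\[
\iint\la\p_tJ,\xi\ra=-\iint\big(\la\n J,\n\xi\ra+\la J\n_pJ\n_pJ,\xi\ra\big).
\]
Thus $J$ is a global weak solution.

The estimate \eqref{decay} also passes to the limit. For $t>t_*$ both $\n J$ and $\Box J$ are therefore locally bounded, and $J$ is smooth by linear parabolic regularity. In particular $|\n J(1)|\le C$ and $E(J(1))\le E_0$. If $\epsilon$ is small, Lemma \ref{near} and Proposition \ref{conv} give exponential convergence to a K\"ahler structure.

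Now let $J_0$ be smooth, with maximal existence time $T$. If $T>t_*$, the smooth solution has all the required properties by Corollary \ref{small}. If $T\le t_*$, then by \eqref{id1} the structures $J(t)$ converge in $L^2$, as $t\to T$, to a $W^{1,2}$ structure of energy at most $E_0$. We continue from this structure by the weak solution constructed above. The result is a global weak solution, which is smooth and satisfies the stated bound for $t>2t_*$.
\end{proof}

\begin{cor}\label{Lq}
If $q\ge n$ and $\n J_0$ is sufficiently small in $L^q$, then the solution exists for all time and converges exponentially to a K\"ahler structure. If $1\le q<n$ and $(M,g)$ admits a K\"ahler structure, then there are data with $\n J_0$ arbitrarily small in $L^q$ which blow up in finite time.
\end{cor}

\begin{proof}
For $q\ge n$ the energy is small, and H\"older's inequality gives
\[
\Theta(x,t)\le C\Big(\int_M|\n J_0|^n\Big)^{2/n}+2t\le\epsilon_0\qquad\text{for }t\le\epsilon_0/4 .
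\]
By Proposition \ref{eps} the solution exists up to time $\epsilon_0/4>t_*$, and Corollary \ref{small} applies. For $q<n$, Theorem \ref{main2} with $A$ K\"ahler gives $\int|\n J_r|^q\le Cr^{n-q}\to0$.
\end{proof}

We finish with an example at the distance $\sqrt2$. On the flat torus $\R^4/(2\pi\mathbb Z)^4$, let $I_1,I_2,I_3$ be parallel complex structures which satisfy the quaternion relations. For $0\le\delta<1$ and a positive integer $k$, put
\[
J_0=\delta I_1+\sqrt{1-\delta^2}\,\big(\cos(kx_1)I_2+\sin(kx_1)I_3\big).
\]
Then $\|J_0-I_1\|^2=2-2\delta$, and $E(J_0)\to\infty$ as $k\to\infty$. If $\delta>0$, the flow converges to a K\"ahler structure for every $k$, by Theorem \ref{main1}. If $\delta=0$, then $\D J_0=-k^2J_0$ and $Q(J_0)=k^2$, so $J_0$ is a stationary solution which is not K\"ahler. Products with flat complex tori give the same example in every even dimension $n\ge4$.

\end{document}
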